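\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rk}{Remark}[section]
\newtheorem*{Hy}{Hypotheses}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\Path}{\textup{\textsc{Path}}}

\title{Exact rare event simulation for stochastic fixed point equations
under the Kesten--Goldie conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ solve the distributional equation
$V\stackrel{\mathcal D}{=}A\max\{V,D\}+B$. Assuming only the moment
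conditions of the Kesten--Goldie theorem, and that $V$ is unbounded above,
we construct an estimator of $\bP\{V>u\}$ which (i) is exactly unbiased,
(ii) never exceeds a constant multiple of $\bP\{V>u\}$, and (iii) has
expected running time $O(\log u)$. Relative accuracy $\varepsilon$ with
confidence $1-\delta$ therefore costs
$O(\varepsilon^{-2}\log(1/\delta)\log u)$ random draws. We prove that this
order is minimax optimal, jointly in all three parameters, among algorithms
which sample from finitely many exponential shifts of the driving law. The
construction also yields exact samples from the conditional law of $V$ given
$V>u$. It extends to matrix recursions and to nonmonotone recursions such as
the AR(1) process with ARCH(1) errors.
\end{abstract}

\section{Introduction}\label{sec1}

We study the Monte Carlo evaluation of $\bP\{V>u\}$ when $V$ solves the
stochastic fixed point equation (SFPE)
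\begin{equation}\label{sfpe}
V\stackrel{\mathcal D}{=}F(V),\qquad F(v)=A\max\{v,D\}+B,
\end{equation}
with $(A,B,D)$ independent of $V$. This equation is known as Letac's model~E.
It describes perpetuities, ARCH processes and the ruin problem with
investments. By the work of Kesten (1973) and Goldie (1991), the tail of $V$
typically has order $u^{-\xi}$, where $\bE[A^\xi]=1$. One would like an
estimator which has no bias, has bounded relative error as $u\to\infty$, is
cheap to generate, and is valid under the same conditions as this tail
estimate.

The closest earlier work is that of Collamore, Diao and Vidyashankar (2014),
cited below as CDV. They simulate the forward recursion over a cycle from a
set $[-M,M]$, and shift the law of $\log A$ until the level $u$ is reached.
Their estimator has bounded relative error, and a cycle takes time
$O(\log u)$. It relies on an empirical approximation of the stationary law,
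so in general it is consistent but not unbiased. Moreover, their efficiency
result (Theorem~2.2 there) assumes that
\begin{equation}\label{cdv}
\bE[(A^{-1}B^2)^a]<\infty\quad\text{and}\quad\bE[(AD^2)^a]<\infty
\qquad\text{for some }a>\xi,
\end{equation}
together with either a negative moment of $A$ of order greater than $\xi$, or
all moments of $|D|+|B|/A$. Some such assumption is needed for their
estimator, which can otherwise have infinite variance; see
Section~\ref{sec4.1}.

For perpetuities whose rewards are nonnegative and have all moments, and
allowing Markov modulation, Blanchet, Lam and Zwart (2012) give two
estimators. One is strongly efficient but biased. The other is unbiased and
is proved to be logarithmically efficient, with running time polynomial in
$\log u$. Basrak et al.\ (2022) obtain an unbiased, strongly efficient
estimator for max-type recursions, including branching ones. These correspond
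to $B=0$, where $\{V>u\}$ is a first passage event, as in Siegmund (1976).
The different regime in which $\log A$ is heavy tailed is treated by Chen,
Rhee and Zwart (2018).

In this paper we obtain all of the desired properties for \eqref{sfpe}. We
need no moments beyond Goldie's, no sign condition on $B$, and no smoothness.
The estimator takes just two values, zero and an explicit number of order
$u^{-\xi}$, so all of its relative moments are bounded. We then show that its
cost cannot be improved in the minimax sense. This complements the optimality
theorem of CDV, which compares variances within a class of changes of
measure. Finally, we treat matrix recursions, as well as the AR(1) process
with ARCH(1) errors, which CDV mention as a plausible extension.

We keep from CDV the use of forward cycles and of the $\xi$-shifted law, and
add three ingredients. First, we follow the image of a whole interval, in the
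spirit of Propp and Wilson (1996), and end a cycle when this image falls back
inside the interval. This produces i.i.d.\ cycles without a minorization
condition. Second, we sample from a state-dependent mixture which dominates a
Lyapunov function pointwise. Lyapunov methods for importance sampling go back
to Blanchet and Glynn (2008), and bounded likelihood ratios are turned into
exact samples in Ensor and Glynn (2000) and Blanchet and Sigman (2011). Here
the mixture lets us sample from the occupation measure of a cycle. This
measure gives both the rare event and the normalizing constant in the
regenerative representation of the stationary law [cf.\ Asmussen, Glynn and
Thorisson (1992)]. Third, we never compute the starting point of the cycle.
We only decide on which side of a threshold it lies, and we show that this
takes bounded expected time, uniformly in the threshold.

\section{The algorithm and the main results}\label{sec2}

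\subsection{Background: Hypotheses and notation}

Let $\mu$ be the law of
$(A,B,D)\in(0,\infty)\times\RR\times[-\infty,\infty)$. We identify this
triple with the map $F$; the choice $D=-\infty$ gives the affine recursion.
Let $F_1,F_2,\ldots$ be i.i.d.\ with law $\mu$, and put
\[
R=AD^++|B|,\qquad \Pi_n=A_1\cdots A_n,\qquad\lambda(\beta)=\bE[A^\beta].
\]
The map $F$ is nondecreasing and $A$-Lipschitz, and
\begin{equation}\label{growth}
|F(v)|\le A|v|+R,\qquad F(v)\ge Av-R.
\end{equation}

\begin{Hy}\leavevmode
\begin{itemize}
\item[(H$_1$)] $\bP\{A=1\}<1$, and for some $\xi>0$ we have $\lambda(\xi)=1$
and $\bE[A^\xi\log^+A]<\infty$.
\item[(H$_2$)] $\bE[R^\xi]<\infty$.
\item[(H$_3$)] $\bP\{V>u\}>0$ for every $u$.
\end{itemize}
\end{Hy}

By strict convexity, $\lambda<1$ on $(0,\xi)$. Hence
$\sum_k\Pi_{k-1}R_k<\infty$ a.s., and the backward iterates
$F_1\circ\cdots\circ F_n(v)$ converge a.s., locally uniformly in $v$, to a
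limit $V$ which does not depend on $v$. Its law is the unique solution of
\eqref{sfpe}.

Hypotheses (H$_1$) and (H$_2$) are the moment conditions of Goldie (1991),
but we allow $\log A$ to be arithmetic. Hypothesis (H$_3$) replaces the
nondegeneracy condition of CDV. It is necessary for relative error to be
defined at all levels.

\subsection{Background: Cycles of intervals}

Put $\omega=(\xi-1)^+$, fix $\alpha\in(\omega,\xi)$, and define
\begin{equation}\label{constants}
\begin{gathered}
Q=3^\xi(\xi\vee1)(1+A^\xi+R^\xi),\qquad b=\bE[Q],\qquad
G(s)=s^\xi+s^\alpha,\\
\rho=\frac{1+\lambda(\alpha)}2,\qquad
M=\Bigl(\frac{2b}{1-\lambda(\alpha)}\Bigr)^{1/(\alpha-\omega)},\qquad
\kappa_w=\frac{G(M)}{(1-\rho)G(w)}.
\end{gathered}
\end{equation}
Then $\rho<1<M$. We use the laws
\[
\mu_\beta=A^\beta\mu/\lambda(\beta)\qquad\text{and}\qquad\mu_Q=Q\mu/b.
\]
The second is a mixture of $\mu$, $\mu_\xi$ and the $R^\xi$-biased law. We
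assume that $\xi$, $\lambda(\alpha)$ and $b$ are known, and that we can
sample from $\mu$, $\mu_\alpha$, $\mu_\xi$ and $\mu_Q$. One such sample is
called a \emph{draw}.

Let $\cC=[-M,M]$. For a compact interval $I$, write $s(I)=\max_{v\in I}|v|$,
and set
\[
I_n=F_n\circ\cdots\circ F_1(\cC),\qquad s_n=s(I_n),\qquad
K=\inf\{n\ge1:I_n\subset\cC\}.
\]
Thus $s_0=M$, and $s_n>M$ for $0<n<K$. We will see that $\bE[K]<\infty$. The
\emph{cycle map} $\Phi=F_K\circ\cdots\circ F_1$ sends $\cC$ into itself.

\subsection{The algorithm}\label{sec2.3}

We use two kinds of step from an interval $I$ with $s=s(I)\ge M$. Each either
\emph{fails}, or produces a map $F$ and replaces $I$ by $F(I)$. Write
$s'=s(F(I))$.

In a \emph{$\xi$-step}, draw $F$ from $\mu_\xi$, $\mu_\alpha$ or $\mu_Q$ with
respective probabilities
\[
\frac{s^\xi}{G(s)},\qquad\frac{\lambda(\alpha)s^\alpha}{G(s)},\qquad
\frac{2bs^\omega}{G(s)},
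\]
and keep it with probability
$\one_{\{s'>M\}}G(s')/(A^\xi s^\xi+A^\alpha s^\alpha+2Qs^\omega)$.

In an \emph{$\alpha$-step}, draw $F$ from $\mu_\alpha$ or $\mu_Q$ with
respective probabilities $\lambda(\alpha)/\rho$ and
$bs^{\omega-\alpha}/\rho$, and keep it with probability
$\one_{\{s'>M\}}(s')^\alpha/(A^\alpha s^\alpha+Qs^\omega)$.

A step fails if no law is selected or if $F$ is not kept. Lemma~\ref{le3.1}
shows that these are legitimate probabilities. The following subroutine takes
a level $w\ge M$, and fails as soon as one of its steps fails.

\medskip\hrule\smallskip
\noindent The subroutine $\Path(w)$
\smallskip\hrule
\begin{itemize}
\item[(a)] Start from $I=\cC$. While $s(I)<w$, make a $\xi$-step.
\item[(b)] With $s=s(I)$, continue with probability $(s/w)^\alpha G(w)/G(s)$,
and fail otherwise.
\item[(c)] Generate $N$ with $\bP\{N=j\}=(1-\rho)\rho^j$, $j\ge0$, and make
$N$ $\alpha$-steps.
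\item[(d)] With $s=s(I)$, succeed with probability
$(w/s)^\alpha\one_{\{s\ge w\}}$, and fail otherwise. On success, return the
(possibly empty) list of all maps produced.
\end{itemize}
\hrule\bigskip

\hrule\smallskip
\noindent Exact algorithm for $\bP\{V>u\}$, where $w=u\vee M$
\smallskip\hrule
\begin{enumerate}
\item Run $\Path(w)$. If it fails, return $\cE_u=0$. If it returns
$(F_1,\ldots,F_n)$, put $\Psi=F_n\circ\cdots\circ F_1$.
\item Run independent copies of $\Path(M)$ until one succeeds. If its list is
not empty, return $\cE_u=0$.
\item While $\Psi(\cC)$ meets both $(-\infty,u]$ and $(u,\infty)$, generate a
new cycle map $\Phi$ under $\mu$ and replace $\Psi$ by $\Psi\circ\Phi$.
\item Return $\cE_u=\kappa_w$ if $\Psi(\cC)\subset(u,\infty)$, and $\cE_u=0$
otherwise.
\end{enumerate}
\hrule\medskip

Stage~1 selects an initial segment of a cycle which ends at a high level.
Stage~2 tosses a coin with success probability $1/\bE[K]$. Stage~3 goes back
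in time until the outcome is determined. Maps of the form \eqref{sfpe} are
closed under composition, so each step requires a bounded number of
arithmetic operations.

\subsection{Unbiasedness and efficiency of the algorithm}

\begin{Th}\label{th1}
Assume \textup{(H$_1$)--(H$_3$)}. For every $u\in\RR$ the algorithm
terminates a.s., and
\[
\bE[\cE_u]=\bP\{V>u\}.
\]
If the compositions in stage~3 are continued indefinitely, the intervals
$\Psi(\cC)$ decrease to a point. Given $\cE_u>0$, this point has the
conditional law of $V$ given $V>u$.
\end{Th}

\begin{Th}\label{th2}
Assume \textup{(H$_1$)--(H$_3$)}. There is a constant $\Theta<\infty$ such
that, for every $u\in\RR$,
\[
0\le\cE_u\le\Theta\,\bP\{V>u\}.
\]
Consequently $\bE[\cE_u^p]\le\Theta^{p-1}\bP\{V>u\}^p$ for all $p\ge1$.
\end{Th}

\subsection{Running time of the algorithm}

\begin{Th}\label{th3}
Assume \textup{(H$_1$)--(H$_3$)}. There is a constant $\Theta'<\infty$ such
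that, for every $u>0$, the expected number of draws is at most
\[
\frac{\xi}{1-\rho}\log^+\frac uM+\Theta'.
\]
For $u\le0$ it is at most $\Theta'$.
\end{Th}

\begin{Rk}\label{re1}
Let $\varepsilon,\delta\in(0,1)$. By the Chernoff bound, the average of
$\lceil3\Theta\varepsilon^{-2}\log(2/\delta)\rceil$ independent copies of
$\cE_u$ has relative error at most $\varepsilon$ with probability at least
$1-\delta$. The expected cost is $O(\varepsilon^{-2}\log(2/\delta)\log u)$.
Since $\cE_u/\kappa_w$ is a Bernoulli variable, the stopping rule of Dagum et
al.\ (2000) achieves the same without knowledge of $\Theta$. The constants in
\eqref{constants} were chosen to keep the proofs short and have not been
tuned for numerical work.
\end{Rk}

\subsection{Optimality of the algorithm}

Fix $\xi>0$, $\alpha\in(\omega,\xi)$ and a finite set $\cB\subset\RR$
containing $0$, $\alpha$ and $\xi$. Let $\cP$ be a class of laws $\mu$ on
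which each $\lambda(\beta)$, $\beta\in\cB$, is constant, so that these
numbers may be regarded as known.

Consider randomized algorithms which may depend on $\cP$, $u$, $\varepsilon$
and $\delta$, and which learn about $\mu$ by requesting independent draws
from the laws $\mu_\beta$, $\beta\in\cB$, chosen adaptively. Call such an
algorithm \emph{accurate} if, for every $\mu\in\cP$, it halts a.s.\ and
estimates $\bP\{V>u\}$ to relative error at most $\varepsilon$ with
probability at least $1-\delta$. It need not be unbiased. Let
\[
\mathfrak N(u,\varepsilon,\delta)=
\inf_{\text{accurate algorithms}}\ \sup_{\mu\in\cP}\
\bE[\text{number of draws}].
\]

\begin{Th}\label{th4}
There is such a class $\cP$, consisting of laws which satisfy
\textup{(H$_1$)--(H$_3$)} with the given $\xi$, for which the following
holds. For some positive constants $c,c',u_0,\varepsilon_0$,
\[
c\,\varepsilon^{-2}\log(1/\delta)\log u\le\mathfrak N(u,\varepsilon,\delta)
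\le c'\varepsilon^{-2}\log(1/\delta)\log u
\]
whenever $u\ge u_0$, $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le1/4$.
The upper bound is attained by averaging copies of $\cE_u$. For every law in
$\cP$ we have $B=0$ and $D=1/A$, and $\log A$ is bounded and absolutely
continuous.
\end{Th}

Thus the factor $\log u$ is unavoidable already for the maximum of a random
walk with bounded steps. The theorem is a minimax statement; it does not
exclude a faster method tailored to a single known law.

\section{Proofs of unbiasedness and efficiency}\label{sec3}

The first three lemmas use only (H$_1$) and (H$_2$).

\begin{Lm}\label{le3.1}
Both steps are well defined. On the event that the step does not fail, the
law of $F$ has density
\[
\one_{\{s'>M\}}\frac{G(s')}{G(s)}\quad\text{for a $\xi$-step},\qquad
\one_{\{s'>M\}}\frac{(s')^\alpha}{\rho s^\alpha}\quad\text{for an $\alpha$-step}
\]
with respect to $\mu$.
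\end{Lm}

\begin{proof}
Let $s\ge1$, $0<\beta\le\xi$ and $0\le a\le As$. If $\beta\le1$, then
$(a+R)^\beta-a^\beta\le R^\beta$. If $\beta>1$, then
\[
(a+R)^\beta-a^\beta\le\beta R(As+R)^{\beta-1}\le\beta(A+R)^\beta s^{\beta-1}.
\]
Since $Q\ge(\xi\vee1)(1+A+R)^\xi$, in both cases
\begin{equation}\label{pointwise}
(a+R)^\beta\le a^\beta+Qs^\omega.
\end{equation}
By \eqref{growth}, $s'\le As+R$. Hence \eqref{pointwise}, applied with
$\beta=\xi$ and $\beta=\alpha$, shows that the probabilities of keeping $F$
are at most one. For $s\ge M$ we have
$2bs^\omega\le(1-\lambda(\alpha))s^\alpha$, so in each step the selection
probabilities sum to at most one. The two proposals have $\mu$-densities
\[
\frac{A^\xi s^\xi+A^\alpha s^\alpha+2Qs^\omega}{G(s)}\qquad\text{and}\qquad
\frac{A^\alpha s^\alpha+Qs^\omega}{\rho s^\alpha}.
\]
Multiplying by the probabilities of keeping $F$ gives the result.
\end{proof}

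\begin{Lm}\label{le3.2}
Let $w\ge M$ and $n\ge0$, and let $E$ be a measurable set of lists of length
$n$. Then
\begin{equation}\label{pathlaw}
\bP\{\Path(w)\text{ returns a list in }E\}
=\kappa_w^{-1}\,\bP\{(F_1,\ldots,F_n)\in E,\ K>n,\ s_n\ge w\},
\end{equation}
where the maps on the right are i.i.d.\ with law $\mu$. In particular,
\begin{equation}\label{green}
\sum_{n\ge0}\bP\{K>n,\ s_n\ge w\}\le\kappa_w\qquad\text{and}\qquad
\bE[K]\le\kappa_M.
\end{equation}
\end{Lm}

\begin{proof}
The number in line (b) is at most one, since $G(s)/s^\alpha$ is increasing. A
list of length $n$ can be returned only if $s_1,\ldots,s_n>M$ and $s_n\ge w$.
For such a list, line (a) must produce exactly the first
$T=\min\{j:s_j\ge w\}$ maps, and $N$ must equal $n-T$. By Lemma~\ref{le3.1},
the density of the list with respect to $\mu^{\otimes n}$ is therefore
\[
\frac{G(s_T)}{G(M)}\cdot
\Bigl(\frac{s_T}w\Bigr)^\alpha\frac{G(w)}{G(s_T)}\cdot
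(1-\rho)\rho^{n-T}\cdot\frac{s_n^\alpha}{\rho^{n-T}s_T^\alpha}\cdot
\Bigl(\frac w{s_n}\Bigr)^\alpha=\frac1{\kappa_w}.
\]
This proves \eqref{pathlaw}. The total probability of success is at most one,
which gives the first bound in \eqref{green}. The second is the case $w=M$.
\end{proof}

\begin{Lm}\label{le3.3}
Let $\Phi_1,\Phi_2,\ldots$ be i.i.d.\ cycle maps, independent of
$\{F_n\}_{n\ge1}$. The intervals $\Phi_1\circ\cdots\circ\Phi_k(\cC)$ decrease
a.s.\ to a point $V^*$, and for every Borel set $E$,
\begin{equation}\label{cycle}
\bP\{V\in E\}=\frac1{\bE[K]}\sum_{n\ge0}
\bP\{K>n,\ F_n\circ\cdots\circ F_1(V^*)\in E\}.
\end{equation}
\end{Lm}

\begin{proof}
Define a Markov chain of intervals by setting $X_n=F_n(X_{n-1})$ if this
interval is not contained in $\cC$, and $X_n=\cC$ otherwise. In either case
\begin{equation}\label{nest}
F_n(X_{n-1})\subset X_n.
\end{equation}
Starting from the state $\cC$, the return time to $\cC$ is $K$, which has
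finite mean. The normalized occupation measure of one cycle is thus an
invariant probability measure for $(X_n,F_n)$. Take a stationary version
indexed by $n\in\mathbb Z$. Then $\bP\{X_0=\cC\}=1/\bE[K]$, and $F_{n+1}$ has
law $\mu$ and is independent of $\{(X_j,F_j):j\le n\}$.

The last visit to $\cC$ at or before time $0$ occurs at time $-n$ with
probability $\bP\{K>n\}/\bE[K]$. These probabilities sum to one, so by
stationarity there are a.s.\ infinitely many visits in the past. On
$\{X_0=\cC\}$, let $\Phi_1,\Phi_2,\ldots$ be the maps of the successive past
cycles, beginning with the most recent. Condition on the lengths of the last
$k$ cycles and apply the Markov property at the start of the earliest one.
This shows that, given $X_0=\cC$, the $\Phi_j$ are i.i.d.\ cycle maps,
independent of $F_1,F_2,\ldots.$

Let $V_n=\lim_{k}F_n\circ\cdots\circ F_{n-k}(0)$. Then $V_n$ has the law of
$V$, and $V_n=F_n(V_{n-1})$. Take the limit along past visits to $\cC$. Since
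$0\in\cC$, \eqref{nest} gives $V_n\in X_n$. Hence, on $\{X_0=\cC\}$, the
point $V_0$ lies in $\Phi_1\circ\cdots\circ\Phi_k(\cC)$ for every $k$. These
intervals are nested, and their lengths tend to zero because
$A_0A_{-1}\cdots A_{-j}\to0$ a.s. So $V_0=V^*$ on this event.

Finally, decompose $\{V_0\in E\}$ according to the last visit to $\cC$ and
shift time, to get
\[
\bP\{V\in E\}=\sum_{n\ge0}\bP\{X_0=\cC,\ K>n,\ V_n\in E\}.
\]
This is \eqref{cycle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Termination is proved in Section~\ref{sec5}, using only the lemmas above. By
\eqref{pathlaw}, $\Path(M)$ returns a list of length $n$ with probability
$\bP\{K>n\}/\kappa_M$. Hence stage~2 is passed with probability $1/\bE[K]$,
independently of stage~1.

Let $\Psi_0$ be the map obtained in stage~1. If stage~3 is continued
indefinitely, its intervals decrease to $\widehat V=\Psi_0(V^*)$. Thus
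stage~4 returns $\kappa_w$ exactly when $\widehat V>u$. For Borel
$E\subset(u,\infty)$, it follows from \eqref{pathlaw} that
\[
\bP\{\cE_u>0,\ \widehat V\in E\}=\frac1{\kappa_w\bE[K]}\sum_{n\ge0}
\bP\{K>n,\ s_n\ge w,\ F_n\circ\cdots\circ F_1(V^*)\in E\}.
\]
The condition $s_n\ge w$ is redundant: $K>n$ implies $s_n\ge M$, and $I_n$
contains a point greater than $u$. By \eqref{cycle}, the right-hand side
equals $\bP\{V\in E\}/\kappa_w$. Both assertions follow.
\end{proof}

For efficiency we need a lower bound on the tail. The bound is known, and the
short argument below is in the spirit of Buraczewski and Damek (2017). We
include it to cover the arithmetic case as well.

\begin{Lm}\label{le3.4}
Under \textup{(H$_1$)--(H$_3$)}, $\inf_{u\ge1}u^\xi\,\bP\{V>u\}>0$.
\end{Lm}

\begin{proof}
Let $\tau=\inf\{n:\Pi_n>u\}$, and write $\bE_\xi$ for expectation under
$\mu_\xi$. By (H$_1$), $\bE_\xi[\log A]\in(0,\infty)$, so the overshoots
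$\log(\Pi_\tau/u)$, $u\ge1$, are tight under $\mu_\xi$. This gives Cram\'er's
bound
\begin{equation}\label{cramer}
\bP\{\tau<\infty\}=u^{-\xi}\,\bE_\xi[(\Pi_\tau/u)^{-\xi}]\ge c_0u^{-\xi},
\qquad u\ge1,
\end{equation}
for some $c_0>0$.

Put $W_n=\sum_{k\le n}\Pi_{k-1}R_k$. Then $W_\infty$ solves \eqref{sfpe} for
the triple $(A,R,-\infty)$, which satisfies (H$_1$) and (H$_2$) with the same
constants \eqref{constants}. By \eqref{green} and \eqref{cycle},
$\bP\{W_\infty>w\}\le\kappa_w$ for $w\ge M$. We can therefore choose $L\ge M$
with $\bP\{W_\infty>Lu\}\le c_0u^{-\xi}/2$ for all $u\ge1$.

On $\{\tau<\infty\}$ we have $V=F_1\circ\cdots\circ F_\tau(V')$, where $V'$
is a copy of $V$ independent of $(\tau,F_1,\ldots,F_\tau)$. Iterating
\eqref{growth} gives $V\ge\Pi_\tau V'-W_\tau$. Hence
\[
\bP\{V>u\}\ge\bP\{\tau<\infty,\ W_\tau\le Lu\}\,\bP\{V>L+1\}
\ge\tfrac12c_0u^{-\xi}\,\bP\{V>L+1\},
\]
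and the last factor is positive by (H$_3$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For $u\ge M$ we have $\cE_u\le\kappa_u\le G(M)u^{-\xi}/(1-\rho)$, and
Lemma~\ref{le3.4} applies. For $u<M$ we have $\cE_u\le\kappa_M$ and
$\bP\{V>u\}\ge\bP\{V>M\}>0$. The moment bounds follow by Theorem~\ref{th1}.
\end{proof}

\section{Examples and extensions}\label{sec4}

\subsection{Two scalar recursions}\label{sec4.1}

In the ruin problem with investments (CDV, Section~4.1), the ruin probability
is $\bP\{V>u\}$ for $F(v)=(Av+B)^+$. Here $D=-B/A$ and $R\le2|B|$, so (H$_2$)
asks for a moment of $B$ of order $\xi$. Condition \eqref{cdv} involves a
moment of order greater than $2\xi$.

Next let $A=\zeta^2$ with $\zeta$ standard Gaussian, let $B$ be an
independent standard exponential variable, and let $D=0$. Then
(H$_1$)--(H$_3$) hold with $\xi=1$. Under each of our sampling laws, $(A,B)$
is a finite mixture of pairs of independent gamma variables, and
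Theorems~\ref{th1}--\ref{th3} apply. In contrast, if $u$ lies above the
return set and the first step exceeds $u$, the estimator of CDV is at least
$A_1^{-1}$. Since $F(v)\ge B$, its second moment is at least
\[
\bE_\xi[A^{-2};B>u]=\bE[A^{-1}]\,e^{-u}=\infty,
\]
whatever the return set and the initial distribution.

\subsection{Matrix recursions}

Let $F(v)=Av+B$ on $\RR^d$, $d\ge2$. Let $\|\cdot\|$ denote the $\ell^1$ norm
and its operator norm, and put
$k(\beta)=\lim_n(\bE\|A_1\cdots A_n\|^\beta)^{1/n}$. Assume the following.
\begin{itemize}
\item[(M$_1$)] $\bE\|A\|^\xi+\bE\|B\|^\xi<\infty$, and $k(\alpha)<1=k(\xi)$
for some $\alpha\in(\omega,\xi)$.
\item[(M$_2$)] No linear subspace other than $\{0\}$ and $\RR^d$ is a.s.\
invariant under $A$, and the law of $V$ is not concentrated on an affine
hyperplane.
\end{itemize}

There is then a finite measure $\nu$ on $\{y:\|y\|_\infty=1\}$ such that
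\begin{equation}\label{eigen}
e(v):=\int|\langle y,v\rangle|^\xi\,\nu(dy)\quad\text{satisfies}\quad
\bE[e(Av)]=e(v)\quad\text{and}\quad e(v)\ge\|v\|^\xi.
\end{equation}
We recall the standard argument [cf.\ Kesten (1973), Guivarc'h and Le Page
(2016)]. For a probability measure $\nu$, define $T\nu$ by
\[
\int f\,d(T\nu)=\int\bE\bigl[\|A^\top y\|_\infty^\xi\,
f(A^\top y/\|A^\top y\|_\infty);\,A^\top y\ne0\bigr]\,\nu(dy).
\]
The map $T$ is weakly continuous. Also $T\nu\ne0$, since $A^\top y=0$ a.s.\
would make $y^\perp$ invariant. The Schauder--Tychonoff theorem gives $\nu$
with $T\nu=t\nu$ for some $t>0$, and then $\bE[e(Av)]=te(v)$. The zero set of
$e$ is a proper invariant subspace, hence trivial. So $e$ is comparable to
$\|\cdot\|^\xi$, which forces $t=k(\xi)=1$. Rescaling $\nu$ gives
\eqref{eigen}.

Now replace $F$ by the composition of a fixed number of independent copies,
so that $\lambda(\alpha):=\bE\|A\|^\alpha<1$. This preserves $V$, the moment
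conditions and \eqref{eigen}. Put $c_e=2d\,\nu(\RR^d)$. Define the constants
\eqref{constants} and the laws $\mu_\alpha$, $\mu_Q$ with $\|A\|$ and $\|B\|$
in place of $A$ and $R$, and with $Q$ multiplied by $c_e$. In addition to
these constants and samplers, we assume that $e$ can be evaluated.

\begin{Th}\label{th5}
Assume \textup{(M$_1$)} and \textup{(M$_2$)}. There is a constant $\Theta$
such that, for all $\|\theta\|_\infty\le1$ and $u\ge1$, the algorithm
described below gives an unbiased estimator of
$\bP\{\langle\theta,V\rangle>u\}$ with values in $[0,\Theta u^{-\xi}]$, using
at most $\Theta(1+\log u)$ draws on average.
\end{Th}

In particular, all relative moments are bounded whenever
$\liminf_u u^\xi\,\bP\{\langle\theta,V\rangle>u\}>0$. This is the conclusion
of Kesten's theorem; see the two papers just cited for sufficient conditions.

\begin{proof}
Let $\cC=\{v:\|v\|\le M\}$, and let $x^0$ be the list of its $2d$ vertices.
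The set $I$ is now the convex hull of the list $x=(x_1,\ldots,x_{2d})$ of
their images, and $s=s(I)=\max_i\|x_i\|$. Put
$g(x)=\sum_ie(x_i)+s^\alpha$, so that $G(s)\le g(x)\le c_eG(s)$. Apply
\eqref{pointwise}, with $Q/c_e$ in place of $Q$, to
$a=|\langle y,Ax_i\rangle|$. Integrating in $y$, summing over $i$ and adding
the bound for $(s')^\alpha$, we obtain
\begin{equation}\label{matrixdrift}
g(Fx)\le\sum_ie(Ax_i)+\|A\|^\alpha s^\alpha+2Qs^\omega.
\end{equation}
By \eqref{eigen}, the right-hand side has mean at most $g(x)$ when $s\ge M$.

In a $\xi$-step, propose $F$ with $\mu$-density equal to the right-hand side
of \eqref{matrixdrift} divided by $g(x)$. If $s'>M$, keep it with probability
equal to the ratio of the two sides. The first component of the proposal has
known mass. It can be sampled by rejection from $\mu_Q$ with at most $b$
draws on average, because $\sum_ie(Ax_i)\le Qs^\xi$ and
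$\sum_ie(x_i)\ge s^\xi$. The $\alpha$-step is unchanged. In line (b) of
$\Path$, replace $G(s)$ by $g(x)$. In stages 3 and 4, replace $(u,\infty)$ by
$\{v:\langle\theta,v\rangle>u\}$; the tests there involve only the vertices.

The product in the proof of Lemma~\ref{le3.2} telescopes as before, now with
$\kappa_w=g(x^0)/((1-\rho)G(w))$. Lemma~\ref{le3.3} holds with polytopes in
place of intervals and diameters in place of lengths. Since
$\langle\theta,v\rangle>u$ implies $\|v\|>u$, the proof of Theorem~\ref{th1}
gives unbiasedness.

For the running time, the bound of Lemma~\ref{le5.1} below is multiplied by
$c_e$, since $g\le c_eG$. In Lemma~\ref{le5.2}, let $\cH$ consist of the open
half-spaces together with $\varnothing$ and $\RR^d$. This class is closed
under affine preimages. By (M$_2$), the support of $V$ contains $d+1$
affinely independent points. No hyperplane meets all of $d+1$ sufficiently
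small open balls centered at these points. Using these balls in place of
$U_1,U_2$, the proofs of Lemma~\ref{le5.2} and Theorem~\ref{th3} apply as
written.
\end{proof}

\subsection{Nonmonotone recursions}

Now let $F$ be any random map of $\RR$ with $|F(v)|\le A|v|+R$, where $(A,R)$
satisfies (H$_1$) and (H$_2$). Let $\mu$ be the joint law of $(F,A,R)$, and
keep the notation \eqref{constants}. In place of monotonicity, assume that
\begin{equation}\label{minor}
\bP\{F(v)\in\cdot\}\ge\delta_0\varphi(\cdot),\qquad v\in\cC,
\end{equation}
for some $\delta_0\in(0,1)$ and some probability measure $\varphi$ on $\cC$.
We assume that $\varphi$ can be sampled and that
$r(v,y)=\delta_0\varphi(dy)/\bP\{F(v)\in dy\}$ can be evaluated. By
\eqref{pointwise}, $\bE|F(v)|^\alpha\le\rho(|v|\vee M)^\alpha$. Together with
\eqref{minor}, this makes the chain $V_n=F_n(V_{n-1})$ positive Harris
recurrent. Let $V$ have its stationary law.

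\begin{Th}\label{th6}
Under these assumptions there is a constant $\Theta$ such that, for all
$u\ge1$, the algorithm described below gives an unbiased estimator of
$\bP\{V>u\}$ with values in $[0,\Theta u^{-\xi}]$, using at most
$\Theta(1+\log u)$ draws on average.
\end{Th}

\begin{proof}
Follow a point instead of an interval. Start from $V_0\in\cC$, put $s_0=M$
and $s_n=|V_n|$ for $n\ge1$, and let $K$ be the return time to $\cC$.
Lemmas~\ref{le3.1}, \ref{le3.2} and~\ref{le5.1} use only the inequality
$s'\le As+R$, so they hold for every starting point. Let $\gamma$ be the
stationary law of the chain observed on $\cC$. In place of \eqref{cycle} we
use the usual cycle formula [Meyn and Tweedie (2009), Chapter~10],
\[
\bP\{V>u\}=\frac1{\bE_\gamma[K]}\sum_{n\ge0}\bP_\gamma\{K>n,\ V_n>u\}.
\]

The chain observed on $\cC$ has kernel
$\delta_0\varphi+(1-\delta_0)\widetilde P$ for some Markov kernel
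$\widetilde P$. Hence
$\gamma=\sum_{j\ge0}\delta_0(1-\delta_0)^j\varphi\widetilde P^j$. This law
can be sampled by a known method [Murdoch and Green (1998); Lee, Doucet and
{\L}atuszy\'nski (2014), Algorithm~2]. Run the chain under $\mu$, starting
from $\varphi$. At each transition $v\to y$ with $v\in\cC$, stop with
probability $r(v,y)$ and output $v$. The expected number of draws is at most
$\kappa_M/\delta_0$.

Start every call of $\Path$ from a new sample of $\gamma$. Stage~2 is then
passed with probability $1/\bE_\gamma[K]$, after at most $\kappa_M$ calls on
average. Replace stages 3 and 4 by returning $\kappa_w\one_{\{V_n>u\}}$,
where $V_n$ is the endpoint from stage~1. Unbiasedness follows from
\eqref{pathlaw} and the cycle formula, and the cost bound from
Lemma~\ref{le5.1}.
\end{proof}

As an example, consider the AR(1) process with ARCH(1) errors,
\[
V_n=aV_{n-1}+(\sigma_0^2+\sigma_1^2V_{n-1}^2)^{1/2}\zeta_n,
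\]
where $\sigma_0,\sigma_1>0$, the $\zeta_n$ are i.i.d.\ standard Gaussian, and
$\bE\log|a+\sigma_1\zeta|<0$. Changing the sign of $\zeta_n$ when
$V_{n-1}<0$ does not alter the transition law. It gives $|F(v)|\le A|v|+R$
with $A=|a+\sigma_1\zeta|$ and $R=\sigma_0|\zeta|$. The transition density is
explicit, positive and continuous, so \eqref{minor} holds with $\varphi$
uniform. Borkovec and Kl\"uppelberg (2001) show that $u^\xi\,\bP\{V>u\}$ has
a positive limit. Hence the estimator of Theorem~\ref{th6} has bounded
relative moments of every order.

\section{Proof of the running time estimate}\label{sec5}

We bound separately the ascent to level $w$ and the search in stage~3.

\begin{Lm}\label{le5.1}
The expected number of $\xi$-steps attempted by $\Path(w)$ is at most
\[
\frac{1+\xi\log(w/M)}{1-\rho}.
\]
\end{Lm}

\begin{proof}
Let $\mathfrak m(\cdot)=\sum_{n\ge0}\bP\{K>n,\ s_n\in\cdot\}$. By
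\eqref{green}, $\mathfrak m([v,\infty))\le\kappa_v$ for $v\ge M$. By
Lemma~\ref{le3.1}, an $(n+1)$st $\xi$-step is attempted with probability
\[
\frac1{G(M)}\,\bE\Bigl[G(s_n);\ K>n,\ \max_{j\le n}s_j<w\Bigr].
\]
The sum over $n$ is at most $G(M)^{-1}\int_{[M,w)}G\,d\mathfrak m$. By
Fubini's theorem,
\[
\int_{[M,w)}G\,d\mathfrak m\le G(M)\kappa_M+\int_M^w\kappa_v\,dG(v)
=\frac{G(M)}{1-\rho}\Bigl(1+\log\frac{G(w)}{G(M)}\Bigr).
\]
Finally, $G(w)/G(M)\le(w/M)^\xi$.
\end{proof}

Let $\cH=\{(y,\infty):-\infty\le y\le\infty\}$. As $F$ is continuous and
nondecreasing, $F^{-1}(H)\in\cH$ for every $H\in\cH$. Say that $H$
\emph{cuts} a set if that set meets both $H$ and its complement. The next
lemma is related to the splitting condition of Dubins and Freedman (1966). It
requires no regularity of the law of $V$, which may have atoms.

\begin{Lm}\label{le5.2}
There is an integer $k_0$ such that
\[
\bP\{H\text{ cuts }\Phi_1\circ\cdots\circ\Phi_{k_0}(\cC)\}\le\tfrac12
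\qquad\text{for every }H\in\cH.
\]
\end{Lm}

\begin{proof}
We work with the stationary chain $(X_n,F_n)$ from the proof of
Lemma~\ref{le3.3}. Choose $L$ such that $\cC_L=[-L,L]$ satisfies
$\bP\{X_0\not\subset\cC_L\}\le1/(4\bE[K])$.

By (H$_3$), $V$ is not constant. So there are disjoint open intervals
$U_1,U_2$, each charged by the law of $V$, and no $H\in\cH$ cuts both. The
sets $F_1\circ\cdots\circ F_\ell(\cC_L)$ converge a.s.\ to $\{V\}$. Hence
there are $\ell$ and $p>0$ such that this set lies in $U_i$ with probability
at least $p$, for each $i$. It follows that
\begin{equation}\label{split}
\bP\{(F_1\circ\cdots\circ F_\ell)^{-1}(H)\text{ cuts }\cC_L\}\le1-p,
\qquad H\in\cH.
\end{equation}

Fix $H$, and put $H_0=H$ and
$H_j=(F_0\circ F_{-1}\circ\cdots\circ F_{-j+1})^{-1}(H)$. Let $\sigma$ be the
first $j$ for which $H_j$ does not cut $\cC_L$. Applying \eqref{split} to
successive blocks gives $\bP\{\sigma>k\}\le(1-p)^{\lfloor k/\ell\rfloor}$.

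Let $E_k$ be the event that $H_k$ cuts $X_{-k}$. By \eqref{nest}, these
events decrease in $k$. On $E_k\cap\{\sigma=j\}$ with $j\le k$, the set $H_j$
cuts $X_{-j}$ but not $\cC_L$, so $X_{-j}\not\subset\cC_L$. The event
$\{\sigma=j\}$ is determined by $F_{-j+1},\ldots,F_0$, and is thus
independent of $X_{-j}$. Therefore
\[
\bP(E_k)\le(1-p)^{\lfloor k/\ell\rfloor}+\frac1{4\bE[K]}.
\]
Choose $k_0$, independently of $H$, so that $\bP(E_{k_0})\le1/(2\bE[K])$.

On $\{X_0=\cC\}$, the last $k_0$ cycles occupy $k'\ge k_0$ time steps. If $H$
cuts $\Phi_1\circ\cdots\circ\Phi_{k_0}(\cC)$, then $E_{k'}$ occurs, and hence
so does $E_{k_0}$. The required probability is thus at most
$\bP(E_{k_0}\mid X_0=\cC)\le\bE[K]\,\bP(E_{k_0})\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
In stage~1, line (a) is bounded by Lemma~\ref{le5.1}, and line (c) uses at
most $\bE[N]=\rho/(1-\rho)$ draws on average.

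A call of $\Path(M)$ makes no $\xi$-steps and succeeds with probability at
least $1/\kappa_M$. By Wald's identity, stage~2 uses at most
$\kappa_M\rho/(1-\rho)$ draws on average.

Stage~3 continues as long as $\Psi^{-1}((u,\infty))\in\cH$ cuts $\cC$. By
Lemma~\ref{le5.2}, whatever the current $\Psi$, it ends within $k_0$ further
cycles with probability at least $1/2$. It therefore uses at most $2k_0$
cycles on average, and at most $2k_0\bE[K]$ draws by Wald's identity. Adding
the three bounds proves the theorem, and also a.s.\ termination.
\end{proof}

\section{Proof of optimality}\label{sec6}

We use random walks whose steps are within $O(t^{-1/2})$ of the integers,
where $t=\log u$. The overshoot over $t$ is then nearly deterministic. A
change of order $t^{-1/2}$ in the step distribution moves the overshoot by a
constant, but takes order $t$ draws to detect. Below, $C$ denotes constants
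depending only on $\xi$ and $\cB$.

\begin{proof}[Proof of Theorem~\ref{th4}]
\emph{Step 1: The class $\cP$.}
Take $B=0$ and $D=1/A$. Then $F(v)=\max\{Av,1\}$, $R=1$ and
$V=\sup_{n\ge0}\Pi_n$.

Let $k=|\cB|\ge3$. Choose a strictly positive probability vector $(q_j^0)$ on
$\{2-k,\ldots,0,1\}$ with $\sum_jq_j^0e^{-\xi j}=1$. This is possible because
the index set contains $-1$ and $1$. By Jensen's inequality,
$m_0:=\sum_jjq_j^0>0$. Put $\lambda_\beta=\sum_jq_j^0e^{(\beta-\xi)j}$, so
that $\lambda_0=\lambda_\xi=1$.

For $|p|\le1/2$, let $f_p(x)=1+p(2x-1)$ on $(0,1)$. For small $h>0$, define
$q_j=q_j(h,p)$ by the linear system
\begin{equation}\label{vander}
\sum_jq_je^{(\beta-\xi)j}
=\lambda_\beta\Big/\int_0^1e^{(\beta-\xi)hx}f_p(x)\,dx,\qquad\beta\in\cB.
\end{equation}
Up to a diagonal factor, its matrix is a Vandermonde matrix with distinct
nodes $e^{\beta-\xi}$, so it is invertible. The right-hand side is
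$\lambda_\beta+O(h)$, and its derivative in $p$ is $O(h)$. Hence, uniformly
in $p$,
\begin{equation}\label{qbounds}
q_j=q_j^0+O(h),\qquad\partial_pq_j=O(h).
\end{equation}
The equation for $\beta=\xi$ says that $\sum_jq_j=1$. Fix $h_0\le1/8$ so
small that $q_j\ge q_j^0/2$ for $h\le h_0$.

Let $J$ and $U$ be independent, with laws $(q_j)$ and $f_p$. Let $\mu_\xi$ be
the law under which $\log A=J+hU$, and put $\mu=A^{-\xi}\mu_\xi$. By
\eqref{vander}, $\mu$ is a probability measure and
$\lambda(\beta)=\lambda_\beta$ for all $\beta\in\cB$. Set
\[
m(p)=\bE_\xi[\log A],\qquad
r(p)=\frac{\bE_\xi[U]}{m(p)}=\frac{1/2+p/6}{m(p)}.
\]
By \eqref{qbounds}, $m=m_0+O(h)$ and $m'=O(h)$. Reducing $h_0$, we may assume
that $m\ge m_0/2$ and $r'\ge c_1:=1/(12m_0)$. Let $\cP$ consist of these
laws, for $0<h\le h_0$ and $|p|\le1/2$. Since $\log A$ is bounded and
$\bP\{A>1\}>0$, they satisfy (H$_1$)--(H$_3$).

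Write $t=\log u$, $S_n=\log\Pi_n$, $\tau=\inf\{n:S_n>t\}$ and $O=S_\tau-t$.
Then $0<O\le9/8$, and as in \eqref{cramer},
\begin{equation}\label{overshoot}
\bP\{V>u\}=u^{-\xi}\,\bE_\xi[e^{-\xi O}].
\end{equation}

\emph{Step 2: The upper bound.}
Since $R=1$, the law $\mu_Q$ is a known mixture of $\mu_0=\mu$ and $\mu_\xi$.
So our algorithm is of the permitted type, and the constants
\eqref{constants} are the same throughout $\cP$. By \eqref{overshoot},
$\bP\{V>u\}\ge e^{-2\xi}u^{-\xi}$, so the constant $\Theta$ of
Theorem~\ref{th2} is uniform on $\cP$.

The cost of stage~3 is also uniformly bounded. Under $\mu$, the event $J=-1$
has probability at least $q_{-1}^0/2$. On this event $A\le e^{-1/2}$, so the
single map $F$ completes a cycle. A composition of $\lceil2\log M\rceil$ such
maps is constant on $\cC$, and therefore ends stage~3. Thus $\Theta'$ is
uniform on $\cP$, and Remark~\ref{re1} gives the upper bound.

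\emph{Step 3: Two laws with different tails.}
Take $h=\eta/\sqrt t$, where $\eta>0$ will be fixed below, and let $t\ge1$ be
so large that $h\le h_0$. Under $\mu_\xi$, the variables
$Y_i=U_i-r(p)\log A_i$ are i.i.d., centered and uniformly bounded. Wald's
identities give
\[
\bE_\xi[\tau]\le Ct,\qquad
\bE_\xi\Bigl[\Bigl(\sum_{i\le\tau}Y_i\Bigr)^2\Bigr]\le Ct.
\]
Now $S_\tau\equiv h\sum_{i\le\tau}U_i\pmod1$, and
$\sum_{i\le\tau}U_i=r(p)(t+O)+\sum_{i\le\tau}Y_i$. Therefore
\[
O\equiv\psi(p)+\Delta\pmod1,
\]
where
\[
\psi(p)=h\,r(p)\,t-t,\qquad
\Delta=h\Bigl(r(p)O+\sum_{i\le\tau}Y_i\Bigr).
\]
We have $\bE_\xi[\Delta^2]\le C\eta^2$, and so
$\bP_\xi\{|\Delta|\ge1/8\}\le C\eta^2$.

Since $\psi'\ge c_1\eta\sqrt t$, for large $t$ there are
$p_0,p_1\in[-1/2,1/2]$ with
\[
|p_0-p_1|\le\frac1{c_1\eta\sqrt t},\qquad
\psi(p_0)\equiv\tfrac14,\qquad\psi(p_1)\equiv\tfrac34\pmod1.
\]
Recall that $0<O\le9/8$. On $\{|\Delta|<1/8\}$ it follows that
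$O\in(1/8,3/8)$ when $p=p_0$, and $O\in(5/8,7/8)$ when $p=p_1$. Let $P(p)$
denote $\bP\{V>u\}$ under the law with parameters $(h,p)$. By
\eqref{overshoot},
\[
\frac{P(p_0)}{P(p_1)}\ge
\frac{(1-C\eta^2)e^{-3\xi/8}}{e^{-5\xi/8}+C\eta^2}\ge e^{\xi/8},
\]
once $\eta$ is fixed sufficiently small.

Let $\varepsilon\le\varepsilon_0:=\min\{\xi/24,1/2\}$. Divide the interval
between $p_0$ and $p_1$ into $\lfloor\xi/(24\varepsilon)\rfloor$ equal parts.
One of these parts has endpoints $p,p'$ with
\begin{equation}\label{pair}
|p-p'|\le\frac{C\varepsilon}{\sqrt t},\qquad
\frac{P(p)}{P(p')}\ge e^{3\varepsilon}>\frac{1+\varepsilon}{1-\varepsilon}.
\end{equation}

\emph{Step 4: The information bound.}
Under $\mu_\beta$, the pair $(J,U)$ has density
\[
e^{(\beta-\xi)(j+hx)}q_j(h,p)f_p(x)/\lambda_\beta.
\]
By \eqref{qbounds}, the ratio of these densities at $p$ and $p'$ is
$1+O(|p-p'|)$, uniformly. Relative entropy is bounded by the $\chi^2$
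divergence. Hence, for every $\beta\in\cB$, the relative entropy between the
two laws of a single draw is at most $C|p-p'|^2\le C\varepsilon^2/t$.

Consider an accurate algorithm, and let $\bar n$ be its expected number of
draws under the parameter $p$. By \eqref{pair}, the event that its answer has
relative error at most $\varepsilon$ with respect to $P(p)$ has probability
at least $1-\delta$ under $p$, and at most $\delta$ under $p'$. For an
adaptive experiment which halts a.s., the binary relative entropy between the
two probabilities of any event determined by the experiment is at most the
expected sum of the relative entropies of the draws made [Kaufmann, Capp\'e
and Garivier (2016), Lemma~1]. Thus, for $\delta\le1/4$,
\[
\bar n\,\frac{C\varepsilon^2}{t}\ge(1-2\delta)\log\frac{1-\delta}\delta
\ge\frac13\log\frac1\delta.
\]
Since $t=\log u$, this is the required lower bound.
\end{proof}

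\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Asmussen, S., Glynn, P.~W. and Thorisson, H. (1992). Stationarity detection
in the initial transient problem. \emph{ACM Trans. Model. Comput. Simul.}
\textbf{2} 130--157.

Basrak, B., Conroy, M., Olvera-Cravioto, M. and Palmowski, Z. (2022).
Importance sampling for maxima on trees. \emph{Stochastic Process. Appl.}
\textbf{148} 139--179. arXiv:2004.08966.

Blanchet, J. and Glynn, P. (2008). Efficient rare-event simulation for the
maximum of heavy-tailed random walks. \emph{Ann. Appl. Probab.} \textbf{18}
1351--1378.

Blanchet, J., Lam, H. and Zwart, B. (2012). Efficient rare-event simulation
for perpetuities. \emph{Stochastic Process. Appl.} \textbf{122} 3361--3392.
arXiv:1201.3419.

Blanchet, J. and Sigman, K. (2011). On exact sampling of stochastic
perpetuities. \emph{J. Appl. Probab.} \textbf{48A} 165--182.

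Borkovec, M. and Kl\"uppelberg, C. (2001). The tail of the stationary
distribution of an autoregressive process with ARCH(1) errors. \emph{Ann.
Appl. Probab.} \textbf{11} 1220--1241.

Buraczewski, D. and Damek, E. (2017). A simple proof of heavy tail estimates
for affine type Lipschitz recursions. \emph{Stochastic Process. Appl.}
\textbf{127} 657--668. arXiv:1604.06943.

Chen, B., Rhee, C.-H. and Zwart, B. (2018). Importance sampling of
heavy-tailed iterated random functions. \emph{Adv. in Appl. Probab.}
\textbf{50} 805--832. arXiv:1609.03182.

Collamore, J.~F., Diao, G. and Vidyashankar, A.~N. (2014). Rare event
simulation for processes generated via stochastic fixed point equations.
\emph{Ann. Appl. Probab.} \textbf{24} 2143--2175. arXiv:1107.3284.

Dagum, P., Karp, R., Luby, M. and Ross, S. (2000). An optimal algorithm for
Monte Carlo estimation. \emph{SIAM J. Comput.} \textbf{29} 1484--1496.

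Dubins, L.~E. and Freedman, D.~A. (1966). Invariant probabilities for certain
Markov processes. \emph{Ann. Math. Statist.} \textbf{37} 837--848.

Ensor, K.~B. and Glynn, P.~W. (2000). Simulating the maximum of a random
walk. \emph{J. Statist. Plann. Inference} \textbf{85} 127--135.

Goldie, C.~M. (1991). Implicit renewal theory and tails of solutions of
random equations. \emph{Ann. Appl. Probab.} \textbf{1} 126--166.

Guivarc'h, Y. and Le Page, \'E. (2016). Spectral gap properties for linear
random walks and Pareto's asymptotics for affine stochastic recursions.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52} 503--574.
arXiv:1204.6004.

Kaufmann, E., Capp\'e, O. and Garivier, A. (2016). On the complexity of
best-arm identification in multi-armed bandit models. \emph{J. Mach. Learn.
Res.} \textbf{17} 1--42.

Kesten, H. (1973). Random difference equations and renewal theory for
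products of random matrices. \emph{Acta Math.} \textbf{131} 207--248.

Lee, A., Doucet, A. and {\L}atuszy\'nski, K. (2014). Perfect simulation using
atomic regeneration with application to sequential Monte Carlo.
arXiv:1407.5770.

Meyn, S. and Tweedie, R.~L. (2009). \emph{Markov Chains and Stochastic
Stability}, 2nd ed. Cambridge Univ. Press.

Murdoch, D.~J. and Green, P.~J. (1998). Exact sampling from a continuous
state space. \emph{Scand. J. Stat.} \textbf{25} 483--502.

Propp, J.~G. and Wilson, D.~B. (1996). Exact sampling with coupled Markov
chains and applications to statistical mechanics. \emph{Random Structures
Algorithms} \textbf{9} 223--252.

Siegmund, D. (1976). Importance sampling in the Monte Carlo study of
sequential tests. \emph{Ann. Statist.} \textbf{4} 673--684.

\endgroup
\end{document}
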